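\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\hF}{\widehat{F}}

\title{Influence Maximization and Maximum Coverage\\ under Threshold Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prompted by seed selection on large networks, we study how the cost of choosing $k$ out of $n$ candidates to maximize coverage depends on the budget $k$ and the accuracy $\eps$. The known sampling methods pay an overhead of $k$ or of $1/\eps$ on top of the usual $\eps^{-2}$. We reduce this overhead to logarithmic factors, using threshold sampling and exact listing of the sample. For influence maximization on a graph with $n$ vertices and $m$ arcs, we obtain a $(1-1/e-\eps)$-approximation in expected time $O((n+m)\eps^{-2}\log n\cdot\log(1+\min\{k,1/\eps\}))$, which is nearly linear for every budget. For maximum coverage with $n$ sets, we give a linear sketch of $\tilde O(n/\eps^2)$ bits that determines a $(1-\eps)$-approximation. We also prove a matching lower bound for all $2\le k\le n/16$. This settles the one-pass space complexity of the problem up to logarithmic factors, with or without deletions.
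\end{abstract}

\section{Motivation}
\label{sec:motivation}

Many data analysis tasks ask for a few candidates that together reach as much of a population as possible. A campaign picks the users from whom a message will spread, and a search engine picks documents that cover many topics. The greedy algorithm solves such tasks within a factor $1-1/e$. However, the table recording who reaches whom is often too large to store, or is only defined implicitly by a random process.

The standard remedy is to sample members of the population and optimize on the sample. There are about $n^k$ ways to choose $k$ of $n$ candidates, so one samples until the best choice covers about $k\eps^{-2}\log n$ members. For each sampled member one has to write down all the candidates that reach it, and these lists can be long.

\paragraph{Influence maximization.}
In the problem of \citet{KKT03}, a list is produced by a randomized backward search in a graph with $n$ vertices and $m$ arcs. The reverse sampling method of \citet{BBCL14} and its refinements \citep{TXS14,TSX15} run in time $O(k(n+m)\eps^{-2}\log n)$. This is nearly linear only for small budgets, and it becomes quadratic when $k$ is proportional to $n$. The question is whether the factor $k$ can be removed from this bound.

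\paragraph{Sketching for maximum coverage.}
The same factor appears when $n$ sets arrive in a stream. Uniform sampling gives a $(1-\eps)$-approximation in $\tilde O(kn/\eps^2)$ bits. \citet{BEM17} and \citet{MV19} traded the factor $k$ for another factor $1/\eps$, and \citet{Ene25} obtained the resulting $\tilde O(n/\eps^3)$ bound in streams with deletions. The lower bound of \citet{Assadi17} is $\tilde\Omega(n/\eps^2)$. To our knowledge, the gap of $\min\{k,1/\eps\}$ has stood since 2017, even when whole sets arrive one at a time.

\paragraph{Our contributions.}
We show that neither problem has to pay $k$ or $1/\eps$. Our starting point is the heavy hitter protocol of \citet{GKSS23}. That protocol thins the data by threshold sampling, which makes large errors only where they do not change the answer. It then lists the survivors exactly with an invertible Bloom lookup table (IBLT). We prove that coverage tolerates the same treatment. A long list may be kept with probability inversely proportional to its length, even though this makes the estimates of many solutions inaccurate.

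For influence maximization, this replaces the factor $k$ by $\log(1+\min\{k,1/\eps\})$. For maximum coverage, it gives a linear sketch of $\tilde O(n/\eps^2)$ bits, which we show to be optimal up to logarithmic factors.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the two tasks, and Section~\ref{sec:results} explains the results and the technique. Section~\ref{sec:im} contains the sampling lemma and the algorithm for influence maximization. Section~\ref{sec:cov} treats maximum coverage. All proofs are in the appendices.

\section{Problem setup and preliminaries}
\label{sec:prelim}

Let $V$ be a set of $n$ candidates. A set $S\subseteq V$ \emph{hits} a hyperedge $A\subseteq V$ if $A\cap S\ne\emptyset$, and \emph{misses} it otherwise. A \emph{coverage function} has the form
\[
F(S)=\sum_{A\subseteq V}\nu(A)\,\ind{S\text{ hits }A},\qquad \nu(A)\ge0 .
\]
Write $\OPT_j(F)=\max_{|S|=j}F(S)$. Given a budget $1\le k\le n$, an \emph{$\alpha$-approximation} is a set $S$ with $|S|\le k$ and $F(S)\ge\alpha\OPT_k(F)$. We write $\OPT$ for the optimum of the input instance with budget $k$. We study two tasks.

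\paragraph{Influence maximization.}
The input is a directed graph on $V$ with $m$ arcs. Each vertex $v$ independently draws a random subset $T(v)$ of its in-neighbors, and the arcs from $T(v)$ to $v$ are called \emph{live}. The objective $\sigma(S)$ is the expected number of vertices reachable from $S$ along live arcs. This is the triggering model of \citet{KKT03}. We assume that $T(v)$ can be drawn in time $O(1+\deg^-(v))$, as is the case for the independent cascade and linear threshold models. As usual, arithmetic operations and uniform random draws take unit time.

Let $A$ be the set of vertices with a live path to a uniformly random root, including the root. Then $\sigma(S)=n\Pr(S\text{ hits }A)$, so $\sigma$ is a coverage function \citep{BBCL14}. Note that $k\le\OPT\le n$.

\paragraph{Maximum coverage.}
Here the candidates are $n$ subsets of a universe $[d]$. They are described by an integer matrix $x\in\mathbb{Z}^{[d]\times V}$ with entries bounded by $\mathrm{poly}(nd)$ in absolute value. Element $e$ belongs to set $v$ when $x(e,v)\ne0$. With $A_e=\{v:x(e,v)\neq0\}$, the objective is
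\[
f(S)=\sum_{e\in[d]}\ind{S\text{ hits }A_e}.
\]

\paragraph{Linear sketching.}
A linear sketch is a random linear function of $x$, chosen independently of $x$, from which a decoder must produce the solution. Its size is measured in bits and includes the random seeds. Throughout, $\tilde O$ hides factors polylogarithmic in $n$, $d$, $1/\eps$ and $1/\delta$, where $\delta$ is the failure probability.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Task/Method & Uniform sampling & Cutting long lists & This paper\\ \hline
Influence, ratio $1-1/e-\eps$ (time) & $\tilde O\big(k(n+m)/\eps^2\big)$ & $\tilde O\big((n+m)/\eps^3\big)$ & $\tilde O\big((n+m)/\eps^2\big)$\\ \hline
Coverage, ratio $1-\eps$ (space) & $\tilde O\big(kn/\eps^2\big)$ & $\tilde O\big(n/\eps^3\big)$ & $\tilde\Theta\big(n/\eps^2\big)$\\ \hline
\end{tabular}
\caption{Cost of the two tasks. The first two methods are discussed in Section~\ref{sec:related}. The space lower bound holds for every $2\le k\le n/16$, even without deletions.}
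\label{tab:results}
\end{table}

\paragraph{Saturated solutions.}
We call a set $S$ of size $b\ge1$ \emph{saturated} for $F$ if
\[
F(S\cup\{v\})-F(S)\le F(S)/b\qquad\text{for all }v\in V .
\]
The greedy algorithm starts from the empty set and adds a candidate of largest marginal gain $b$ times. The following elementary facts are proved in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:basic}
Let $F$ be a coverage function with weights $\nu$, and let $1\le b\le k\le n$.
\begin{enumerate}
\item[(i)] $\OPT_b(F)\ge(b/k)\OPT_k(F)$.
\item[(ii)] Every optimal $b$-set is saturated. The greedy $b$-set is saturated and has value at least $(1-1/e)\OPT_b(F)$.
\item[(iii)] For every probability distribution $\pi$ on $V$, $\ \sum_A\nu(A)\min\{1,b\,\pi(A)\}\le2\OPT_b(F)$.
\end{enumerate}
\end{lemma}

\subsection{Connection to other settings}

\textbf{Streams.} In a \emph{set-arrival} stream each set is presented whole. In an \emph{edge-arrival} stream the pairs $(e,v)$ come in any order. A \emph{turnstile} stream may also decrease entries of $x$. A linear sketch can be maintained in all three models. Our lower bound is proved for set arrivals, the easiest of the three, so it applies to all of them.

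\medskip\noindent
\textbf{Secure aggregation.} Suppose that the pairs are spread over users and the server sees only the sum of their messages, as in \citet{GKSS23}. Our sketch is linear over a prime field. It therefore gives a one-round protocol for maximum coverage with $\tilde O(n/\eps^2)$ bits per user.

\section{Results and technique}
\label{sec:results}

Table~\ref{tab:results} summarizes Theorems~\ref{thm:im}, \ref{thm:cov} and~\ref{thm:lower}. We point out three consequences.

\paragraph{Large budgets cost almost nothing extra.}
For every $k$, our running time is within a factor $O(\log(2/\eps))$ of the reverse sampling bound for a single seed. It is never asymptotically worse than the reverse sampling bound for $k$ seeds.

\paragraph{The right exponent of $1/\eps$ for streaming coverage is two.}
The $\eps^{-3}$ in earlier sketches is not inherent, and $\eps^{-2}$ is necessary for small and large budgets alike.

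\paragraph{The impact of the stream model.}
For a $(1-\eps)$-approximation, splitting sets into pairs and allowing deletions changes the space by at most logarithmic factors.

\subsection{Our technique: threshold sampling with a variance certificate}

Measure the cost of a hyperedge by $\pi(A)$, for a suitable distribution $\pi$ on $V$. Each hyperedge carries one unit of value, so its value per unit of cost is $1/\pi(A)$. We apply threshold sampling to this ratio. Roughly, $A$ is kept with probability $1/w(A)$ and then given weight $w(A)$, where
\[
w(A)=\max\{1,\,k\,\pi(A)\}.
\]
The expected cost of $A$ drops to $\min\{\pi(A),1/k\}$. By Lemma~\ref{lem:basic}(iii), this cancels the factor $k$ in the number of samples.

The weights increase the variance, and the sample need not approximate all $k$-sets to within $\eps\OPT$. We only need to compare two sets, however: our output $S$ and a fixed optimum $O$. A hyperedge hit by both cancels from the comparison, whatever its weight. So the extra variance comes from long hyperedges that $S$ or $O$ misses.

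The main observation is that this variance is itself a marginal gain. A missed hyperedge contributes $k\pi(A)$, and $\pi(A)$ is the probability that a candidate drawn from $\pi$ would hit it. The extra variance due to $S$ is therefore at most $k$ times the average gain from adding one more candidate to $S$. For a saturated set this is at most the value of $S$, which is the variance that uniform sampling has anyway. The greedy output is saturated only with respect to the sample. For this reason we use a concentration inequality stated in terms of the observed squares.

That inequality needs the weights of missed hyperedges to be $O(1/\eps)$. We arrange this by spending $O(\eps k)$ of the budget on a random \emph{reserve}, which is likely to hit the very long hyperedges.

\subsection{Related work}
\label{sec:related}

Threshold sampling is due to \citet{DLT05}, and IBLTs to \citet{GM11}. We take their combination from \citet{GKSS23}, who use it for heavy hitters and do not consider coverage.

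The closest work on coverage is that of \citet{BEM17}. They sample elements uniformly and cut each list at about $n/(\eps k)$ entries, arguing that $\eps k$ random sets hit the longer lists. Our reserve is the same device. \citet{Ene25} implement that sketch under deletions by hashing elements into buckets, as we also do. For set arrivals, \citet{MV19} reach $\tilde O(n/\eps^2)$ space for the weaker ratio $1-1/e-\eps$, and need $\tilde O(n\eps^{-2}\min\{k,1/\eps\})$ for the ratio $1-\eps$. The lower bound of \citet{Assadi17} is for constant $k$ and allows several passes. Ours is for one pass and covers large $k$.

For influence maximization, \citet{GWWC20} stop a backward search when it meets a preselected seed. Doing this with a random reserve already gives time $\tilde O((n+m)/\eps^3)$; it is our algorithm with all weights set to one. We treat that bound as the one to beat and claim no credit for it. The conference version of \citet{BBCL14} stated a bound without the factor $k$, and the later full version restores the factor. As we recall it, \citet{Lak25} also asserts such a bound for plain reverse sampling. We have not re-examined that note, but Remark~\ref{rem:complete} explains why complete searches cannot give one. The algorithm of \citet{CDPW14} is nearly linear in the total size of a given collection of live graphs, and its guarantee refers to that collection.

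Stopping a simulation at random and reweighting the result is a classical Monte Carlo device; see \citet{RG15}. The inequality $e^{y-y^2}\le1+y$ is used for second-order bounds by \citet{CMS07}. What is new here is the sampling rule for coverage and the use of saturation to control its variance (Lemma~\ref{lem:sampling}).

\section{Influence maximization under threshold sampling}
\label{sec:im}

This section gives the running time bound in the first row of Table~\ref{tab:results}.

\begin{theorem}\label{thm:im}
For every budget $k$ and all $\eps,\delta\in(0,1)$, Algorithm~\ref{alg:im} returns a $(1-1/e-\eps)$-approximation for \textbf{influence maximization} with probability at least $1-\delta$. Its expected running time is
\[
O\left(\frac{n+m}{\eps^2}\cdot\log\frac{2n}{\delta}\cdot\log\big(1+\min\{k,1/\eps\}\big)\right).
\]
\end{theorem}

The algorithm has two components: a sampling lemma, and a backward search that implements the sampling without knowing the length of a hyperedge in advance. Both of our algorithms use the parameters
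\begin{equation}\label{eq:params}
\eta=\frac{\eps}{12},\qquad r=\lfloor\eta k\rfloor,\qquad b=k-r,\qquad \Lambda=\frac{b\ln(3n/\beta)}{\eta^2}.
\end{equation}
Here $r$ is the size of the reserve, $b\ge(1-\eta)k$ is the remaining budget, and $\beta\le1/4$ is a failure probability chosen separately for each algorithm.

\paragraph{Optimizing on a thresholded sample.}
The next lemma says that a saturated solution can be trusted as soon as its sampled value reaches $\Lambda$.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $\pi$ be a distribution on $V$. Let $(A_1,W_1),\dots,(A_N,W_N)$ be independent random weighted hyperedges, not necessarily identically distributed, that always satisfy
\begin{enumerate}
\item[(a)] $0\le W_i\le1+b\,\pi(A_i)$;
\item[(b)] $W_i\le1/(2\eta)$ unless $A_i=V$.
\end{enumerate}
Put $\hF(S)=\sum_iW_i\ind{S\text{ hits }A_i}$, $F=\EE\hF$ and $F^*=\OPT_b(F)$. Fix $\alpha\in[1/2,1]$, and call a $b$-set $S$ \emph{good} if it is saturated for $\hF$ and $\hF(S)\ge\alpha\OPT_b(\hF)$.
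\begin{enumerate}
\item[(i)] With probability at least $1-\beta$, every good $S$ with $\hF(S)\ge\Lambda$ has $F(S)\ge(\alpha-10\eta)F^*$.
\item[(ii)] If $F^*\ge3\Lambda$, then with probability at least $1-\beta$ every good $S$ has $\hF(S)\ge\Lambda$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:basic}(ii), the greedy set for $\hF$ is good with $\alpha=1-1/e$, and an optimal set for $\hF$ is good with $\alpha=1$. The exception in (b) is there for the reserve. A hyperedge hit by the reserve is covered whatever else we choose, so we replace it by $V$.

\paragraph{Thresholding a search as it runs.}
Let
\[
\pi(v)=\frac{1+\deg^-(v)}{n+m},\qquad H=\min\Big\{b,\Big\lfloor\frac1{2\eta}\Big\rfloor\Big\},\qquad w(s)=\min\{H,\lceil bs\rceil\}\quad\text{for } s\in(0,1].
\]
Thus $\pi$ measures the work done at a vertex. Algorithm~\ref{alg:search} draws one uniform number at the start. It abandons the search once the weight corresponding to the work done so far is too large for that number.

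\begin{algorithm}[h]
\caption{Thresholded backward search.}
\label{alg:search}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the graph; a reserve $R\subseteq V$.
\STATE Draw $u$ uniformly from $(0,1)$. Put a uniformly random root in a queue, and set $s=0$.
\WHILE{the queue is not empty}
\STATE Remove the first vertex $v$ and set $s=s+\pi(v)$.
\STATE If $u>1/w(s)$, \textbf{return} $(\emptyset,0)$.
\STATE If $v\in R$, \textbf{return} $(V,w(s))$, with $V$ represented by a flag.
\STATE \emph{Expand} $v$: draw $T(v)$ and enqueue those of its vertices that were never enqueued.
\ENDWHILE
\STATE \textbf{Return:} $(A,w(s))$, where $A$ is the set of expanded vertices.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:im} doubles the number of searches until the greedy value reaches $\Lambda$, so it needs no prior estimate of $\OPT$. Lemma~\ref{lem:sampling} is proved in Appendix~\ref{app:sampling}, and Theorem~\ref{thm:im} in Appendix~\ref{app:im}.

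\begin{algorithm}[h]
\caption{Influence maximization with threshold sampling.}
\label{alg:im}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the graph; $k$: budget; $\eps$: accuracy; $\delta$: failure probability.
\STATE Let $J=\lceil\log_2(4n)\rceil$ and $\beta=\delta/(J+2)$, and set the parameters in \eqref{eq:params}.
\STATE Let $R$ be the set of outcomes of $r$ independent draws from $\pi$.
\FOR{$j=0,1,\dots,J$}
\STATE Run Algorithm~\ref{alg:search} $N_j=2^j\lceil\Lambda\rceil$ times with fresh randomness. Let $\hF$ be the coverage function of the weighted hyperedges returned in this round.
\STATE Compute the greedy $b$-set $S$ for $\hF$. If $\hF(S)\ge\Lambda$, \textbf{return} $R\cup S$.
\ENDFOR
\STATE \textbf{Return:} an arbitrary $k$-set.
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:complete}
A method that learns only from complete searches from uniform roots cannot avoid the factor $k$. Let $k\to\infty$ with $k=o(n)$, make all arcs live, and label the vertices at random. Half of the vertices form a strongly connected component with $\Omega(m)$ arcs. The others form $k-1$ equal out-stars, so $\OPT=n$. Each search costs $\Omega(m)$ with probability $1/2$. In time $o(km)$ the method therefore sees $o(k)$ star centers, and its seeds reach only $(1/2+o(1))n$ vertices.
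\end{remark}

\section{Maximum coverage under linear sketching}
\label{sec:cov}

We now turn to the second row of Table~\ref{tab:results}. The new difficulty is that the sampling probability of an element depends on $|A_e|$, which is unknown when the sketch is chosen.

\begin{theorem}\label{thm:cov}
For every budget $k$ and all $\eps,\delta\in(0,1)$, there is a linear sketch of $\tilde O(n/\eps^2)$ bits from which a $(1-\eps)$-approximation for \textbf{maximum coverage} can be decoded with probability at least $1-\delta$. From the same sketch and with the same probability, a $(1-1/e-\eps)$-approximation can be decoded in polynomial time.
\end{theorem}

The first decoder uses exhaustive search. A polynomial-time decoder with that ratio would imply $\mathrm{NP}\subseteq\mathrm{BPP}$ \citep{Feige98}.

\paragraph{Listing with IBLTs.}
We use a standard variant of the IBLT that detects its own overflow \citep{GM11,CF14}. Appendix~\ref{app:iblt} recalls the construction.

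\begin{lemma}\label{lem:iblt}
Consider integer vectors of length $M$ with entries in $[-M,M]$. For every capacity $L\ge1$ and every $\gamma\in(0,1)$, there is a linear sketch of $L\cdot\mathrm{polylog}(2ML/\gamma)$ bits with a polynomial-time decoder such that, for each fixed vector, the following holds with probability at least $1-\gamma$. The decoder returns either the exact vector or ``overflow'', and it returns the vector if there are at most $L$ nonzero entries.
\end{lemma}

\paragraph{One sampling probability for each length.}
Let $\tau$ be the least power of two that is at least $8(n/b)\ln(d/\beta)$, and let $\mu=16\Lambda\tau$. The factors of $b$ cancel, so
\[
\mu=O\big(n\eps^{-2}\log^2(nd/\beta)\big).
\]
A \emph{rate} is a power of two $q\in[\Lambda/d,8\Lambda]$, possibly with negative exponent. A \emph{length} is a power of two $D\in[1,2n)$. Define
\[
p(q,D)=\min\left\{1,\ \frac{q}{\max\{1,D/\tau\}}\right\}.
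\]
For $A_e\neq\emptyset$, let $D_e$ be the length with $D_e/2<|A_e|\le D_e$. Each element receives a hash value $u_e$, uniform on a dyadic grid in $(0,1]$ that contains all the $p(q,D)$. These values are $\lceil11\mu\rceil$-wise independent. The sample that we want at rate $q$ is
\[
E_q=\{e:\ A_e\ne\emptyset,\ u_e\le p(q,D_e)\}.
\]

Algorithm~\ref{alg:cov} tries every length. In the attempt for length $D$, rows much longer than $D$ also pass the filter, and they would overflow a single shared IBLT. We therefore spread the rows over many IBLTs of capacity $2D$. A long row then spoils only the table it lands in. The proof of Theorem~\ref{thm:cov} is in Appendix~\ref{app:cov}.

\begin{algorithm}[h]
\caption{Maximum coverage from subsampled IBLTs.}
\label{alg:cov}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $x$: incidence matrix; $k$: budget; $\eps$: accuracy; $\beta$: failure parameter.
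\FOR{each rate $q$, each length $D$, and each of $\lceil\log_2(d/\beta)\rceil$ repetitions}
\STATE Hash $[d]$ into $B_D$ buckets with a fresh pairwise independent function, where $B_D$ is the least power of two that is at least $6\mu/D$.
\STATE For each bucket, keep an IBLT of capacity $2D$ for the rows $x(e,\cdot)$ such that $e$ is in the bucket and $u_e\le p(q,D)$.
\ENDFOR
\STATE (\emph{Decoding}) Let $R$ be the set of outcomes of $r$ independent uniform draws from $V$.
\FOR{each rate $q$ in increasing order}
\STATE For every $D$, decode the tables for $(q,D)$. Collect the distinct recovered rows with $D/2<|A_e|\le D$, and give each of them weight $q/p(q,D)$.
\STATE Replace each collected $A_e$ that is hit by $R$ with $V$. Let $\hF$ be the resulting coverage function.
\STATE Compute an optimal (or the greedy) $b$-set $S$ for $\hF$. If $\hF(S)\ge\Lambda$, \textbf{return} $R\cup S$.
\ENDFOR
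\STATE \textbf{Return:} an arbitrary $k$-set.
\end{algorithmic}
\end{algorithm}

\paragraph{Lower bound for maximum coverage.}
The next theorem shows that Theorem~\ref{thm:cov} is tight up to logarithmic factors, also for algorithms that are not linear. Its proof, in Appendix~\ref{app:lower}, rests on the cost of detecting small biases in random bits, as does the histogram lower bound of \citet{GKSS23}.

\begin{theorem}\label{thm:lower}
Let $\eps\le1/192$ and $2\le k\le n/16$. Every one-pass algorithm that finds a $(1-\eps)$-approximation for \textbf{maximum coverage} with probability at least $2/3$ uses $\Omega(n\eps^{-2}\log(n/k))$ bits. This holds for set-arrival streams without deletions, over a universe of size $O(k\eps^{-2}\log n)$.
\end{theorem}

\section{Conclusion}

We showed that long lists in a coverage problem can be sampled in inverse proportion to their length, because a saturated solution bounds its own variance. This gives influence maximization in time $\tilde O((n+m)/\eps^2)$ for every budget, and it determines the one-pass space complexity of $(1-\eps)$-approximate maximum coverage up to logarithmic factors. Several questions remain: (a) whether $\eps^{-2}$ is necessary in the running time, on which our space bound says nothing; (b) whether the factor $\log(1+\min\{k,1/\eps\})$ can be removed; and (c) what happens under knapsack or matroid constraints. We have not evaluated the algorithms experimentally.

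\newpage
\appendix

\section{Proof of Lemmas~\ref{lem:basic} and~\ref{lem:sampling}}
\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Removing $v$ from a set $S$ loses the weight of the hyperedges that meet $S$ only in $v$. These losses sum to at most $F(S)$, so some removal loses at most $F(S)/|S|$. Repeating this from size $k$ down to size $b$ proves (i).

If $S$ is an optimal $b$-set and $v\notin S$, then (i) gives $F(S\cup\{v\})\le\OPT_{b+1}(F)\le(1+1/b)F(S)$. If $S$ is the greedy set, then marginal gains only decrease during the run. The final gain of any $v$ is thus at most each of the $b$ gains that were chosen, and these sum to $F(S)$. The ratio $1-1/e$ is the theorem of \citet{NWF78}. This proves (ii).

Finally, $b$ independent draws from $\pi$ hit $A$ with probability
\[
1-(1-\pi(A))^b\ge1-e^{-b\pi(A)}\ge\tfrac12\min\{1,b\pi(A)\}.
\]
The drawn set has value at most $\OPT_b(F)$, and taking expectations proves (iii).
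\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
The function $F$ is a coverage function. Fix a $b$-set $O$ with $F(O)=F^*$. By Lemma~\ref{lem:basic}(ii), $O$ is saturated for $F$. Note that $e^{-\eta^2\Lambda/b}=\beta/(3n)$ and $\eta\le1/12$.

\medskip\noindent\emph{Step 1: the extra variance is a marginal gain.}
For $T\subseteq V$ define
\[
G(T)=\sum_iW_i\max\{W_i-1,0\}\,\ind{T\text{ misses }A_i}.
\]
By (a),
\[
G(T)\le b\sum_iW_i\,\pi(A_i)\,\ind{T\text{ misses }A_i}
= b\sum_{v\in V}\pi(v)\big(\hF(T\cup\{v\})-\hF(T)\big).
\]
Apply this to a good set, and then to $O$ after taking expectations. Saturation gives
\begin{equation}\label{eq:G}
G(S)\le\hF(S)\ \text{ for every good }S,\qquad\qquad \EE\,G(O)\le F^*.
\end{equation}

\medskip\noindent\emph{Step 2: two bounds for the fixed set $O$.}
The terms of $\hF(O)$ lie in $[0,2b]$. By Lemma~\ref{lem:tail} with $\theta=2\eta$ and $t=\eta\Lambda$, each of the two inequalities
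\begin{equation}\label{eq:FO}
(1-2\eta)F^*-\eta\Lambda\ \le\ \hF(O)\ \le\ (1+2\eta)F^*+\eta\Lambda
\end{equation}
fails with probability at most $\beta/3$. If $F^*\ge3\Lambda$, the left inequality gives $\hF(O)\ge(3-7\eta)\Lambda\ge2\Lambda$. Since $\alpha\ge1/2$, this proves part (ii).

A hyperedge missed by $O$ is not $V$. So by (a) and (b), the terms of $G(O)$ lie in $[0,b/(2\eta)]$. By \eqref{eq:G} and Lemma~\ref{lem:tail} with $\theta=1$ and $t=\eta\Lambda$, except with probability $\beta/3$ we have
\begin{equation}\label{eq:GO}
G(O)\le2F^*+\eta\Lambda .
\end{equation}

\medskip\noindent\emph{Step 3: comparing every $b$-set with $O$.}
Fix a $b$-set $S$ and let
\[
X_i=W_i\big(\ind{S\text{ hits }A_i}-\ind{O\text{ hits }A_i}\big).
\]
If $A_i=V$ then $X_i=0$, so (b) gives $|\eta X_i|\le1/2$ in all cases. We have $e^{y-y^2}\le1+y$ for $y\ge-1/2$. By independence,
\[
\EE\exp\Big(\eta\sum_iX_i-\eta^2\sum_iX_i^2\Big)\le\prod_i(1+\eta\,\EE X_i)\le\exp\big(\eta(F(S)-F^*)\big).
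\]
By Markov's inequality, except with probability $e^{-\eta^2\Lambda}=(\beta/(3n))^b$,
\begin{equation}\label{eq:compare}
\hF(S)-\hF(O)\le F(S)-F^*+\eta\sum_iX_i^2+\eta\Lambda .
\end{equation}
There are at most $n^b$ sets $S$, so \eqref{eq:compare} holds for all of them except with probability $\beta/3$.

\medskip\noindent\emph{Step 4: conclusion.}
With probability at least $1-\beta$, we have the right inequality of \eqref{eq:FO}, inequality \eqref{eq:GO}, and all instances of \eqref{eq:compare}. Assume this, and let $S$ be good with $\hF(S)\ge\Lambda$.

The variable $X_i$ is nonzero only when exactly one of $S$ and $O$ hits $A_i$. In that case $X_i^2\le W_i+W_i\max\{W_i-1,0\}$. The hyperedges hit only by $S$ contribute at most $\hF(S)+G(O)$, and those hit only by $O$ contribute at most $\hF(O)+G(S)$. By \eqref{eq:G} and \eqref{eq:GO},
\[
\sum_iX_i^2\le2\hF(S)+\hF(O)+2F^*+\eta\Lambda .
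\]
Substituting in \eqref{eq:compare} and using $(\eta+\eta^2)\Lambda\le2\eta\hF(S)$, we get
\begin{equation}\label{eq:almost}
F(S)\ge(1-2\eta)F^*+(1-4\eta)\hF(S)-(1+\eta)\hF(O).
\end{equation}
Write $1+\eta=\alpha(1-5\eta)+\kappa$, so that $0\le\kappa\le1-\alpha+6\eta\le1$. We have $\alpha\hF(O)\le\hF(S)$ because $S$ is good, and $\hF(O)\le(1+2\eta)F^*+\eta\hF(S)$ by \eqref{eq:FO}. Hence
\begin{align*}
(1+\eta)\hF(O)&\le(1-5\eta)\hF(S)+(\kappa+2\eta)F^*+\eta\hF(S)\\
&\le(1-4\eta)\hF(S)+(1-\alpha+8\eta)F^*.
\end{align*}
Together with \eqref{eq:almost}, this gives $F(S)\ge(\alpha-10\eta)F^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:im}}
\label{app:im}

We first state the properties of a single search. We then deduce the theorem, and prove these properties last.

\begin{lemma}\label{lem:search}
Let $(A',W)$ be the output of Algorithm~\ref{alg:search}.
\begin{enumerate}
\item[(i)] For every fixed $R$, the pair $(A',W)$ satisfies conditions (a) and (b) of Lemma~\ref{lem:sampling}. Moreover $\EE W=1$, and $\EE[W\ind{S\text{ hits }A'}]=\sigma(R\cup S)/n$ for every nonempty $S$.
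\item[(ii)] Let $c(R)\ge1$ be the expected time of one search given $R$. Then
\[
\EE_R\,c(R)=O\left(\frac{(n+m)\,\OPT}{nb}\,\log(2H)\right).
\]
\end{enumerate}
\end{lemma}

\paragraph{Correctness.}
Fix $R$. In round $j$, Lemma~\ref{lem:sampling} applies with $\alpha=1-1/e$ and $F(S)=N_j\,\sigma(R\cup S)/n$ for nonempty $S$. By monotonicity and Lemma~\ref{lem:basic}(i),
\[
F^*\ge(1-\eta)N_j\OPT/n .
\]
Let $j^*$ be the first index with $N_j\OPT/n\ge4\Lambda$. It does not depend on $R$. Since $1\le\OPT\le n$, we have $1\le j^*\le J$ and $N_{j^*}\le8\Lambda n/\OPT$. Every round $j\ge j^*$ has $F^*\ge3\Lambda$. If such a round is executed, it returns with probability at least $1-\beta$, by Lemma~\ref{lem:sampling}(ii).

So with probability at least $1-(J+2)\beta=1-\delta$, some round returns and the conclusion of Lemma~\ref{lem:sampling}(i) holds in all rounds. The output then has at most $r+b=k$ vertices, and
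\[
\sigma(R\cup S)\ge(\alpha-10\eta)(1-\eta)\OPT\ge(1-1/e-\eps)\OPT .
\]
(If $\alpha<10\eta$, there is nothing to prove.)

\paragraph{Running time.}
Drawing $R$ takes time $O(n+m)$.

Consider the greedy step. Flagged hyperedges add the same amount to every nonempty set, so they can be kept as a single counter. The remaining marginal gains are integers in $[0,\sum_iW_i]$, and they only decrease. Store the vertices in doubly linked lists indexed by gain, with a pointer to the highest nonempty list. When a hyperedge is first hit, each of its vertices moves once. The step therefore takes time $O(n+\sum_iW_i+\sum_i|A_i|)$, where the last sum is over unflagged hyperedges. That sum is bounded by the time of the searches, and $\EE W_i=1$. Given $R$, an executed round $j$ thus takes expected time $O(n+N_j\,c(R))$, regardless of what happened in earlier rounds.

For every $R$, a round $j>j^*$ is executed with probability at most $\beta^{j-j^*}\le4^{-(j-j^*)}$. The expected time of all rounds given $R$ is therefore $O(nJ+N_{j^*}c(R))$. Averaging over $R$ with Lemma~\ref{lem:search}(ii) gives
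\[
O\Big(nJ+(n+m)\,\frac{\Lambda}{b}\,\log(2H)\Big).
\]
Since $\Lambda/b=O(\eps^{-2}\log(2n/\delta))$ and $H\le\min\{k,6/\eps\}$, this is the bound in Theorem~\ref{thm:im}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Condition on the root and on all the sets $T(v)$. Let $v_1,v_2,\dots$ be the order in which a complete search would visit the set $A$ of vertices that reach the root. Put $s_i=\pi(\{v_1,\dots,v_i\})$ and $s_0=0$.

(i) Fix $R$. Let $\ell$ be the first index with $v_\ell\in R$, or $\ell=|A|$ if there is none. The function $w$ is nondecreasing, so the search escapes abandonment exactly when $u\le1/w(s_\ell)$. In that case it returns weight $w(s_\ell)$, with $A'=V$ if $R$ hits $A$ and $A'=A$ otherwise. Thus $\EE_uW=1$, and for nonempty $S$,
\[
\EE_u\big[W\ind{S\text{ hits }A'}\big]=\ind{R\cup S\text{ hits }A}.
\]
Averaging over $A$ gives the two identities. A nonzero weight satisfies $W\le\lceil bs_\ell\rceil\le1+b\,\pi(A')$ and $W\le H\le1/(2\eta)$, which gives (a) and (b).

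(ii) Apart from a constant, the time of a search is $O(n+m)$ times the $\pi$-mass of the expanded vertices. This includes clearing the marks on enqueued vertices afterwards. The vertex $v_i$ is expanded exactly when $u\le1/w(s_i)$ and $R$ misses $\{v_1,\dots,v_i\}$. Over $u$ and $R$, this has probability $(1-s_i)^r/w(s_i)$, which is nonincreasing in $s_i$. The expected expanded mass is therefore
\[
\sum_i(s_i-s_{i-1})\frac{(1-s_i)^r}{w(s_i)}\le\int_0^{\pi(A)}\frac{(1-s)^r}{w(s)}\,ds .
\]
The integral is at most $\pi(A)$. Splitting the range at $1/b$ and $H/b$ shows that it is also at most
\[
\frac1b+\int_{1/b}^{H/b}\frac{ds}{bs}+\frac1H\int_0^1(1-s)^r\,ds=\frac{1+\ln H}{b}+\frac1{H(r+1)} .
\]
We have $H(r+1)\ge b/3$. This is clear if $H=b$, and otherwise $H\ge1/(3\eta)$ and $r+1>\eta b$. So the integral is at most $(4+\ln H)\min\{\pi(A),1/b\}$.

Lemma~\ref{lem:basic}(iii), applied to $\sigma/n$, gives $\EE\min\{\pi(A),1/b\}\le2\OPT/(nb)$. The additive constant is absorbed because $\OPT\ge b$.
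\end{proof}

\section{Proof of Theorem~\ref{thm:cov}}
\label{app:cov}

Take $\beta=\delta/(C\log_2(2n)\log_2(2d))$ for a sufficiently large constant $C$. Let $\gamma$ in Lemma~\ref{lem:iblt} be $\beta$ divided by the total number of tables. Then all tables behave as in that lemma, except with probability $\beta$.

\paragraph{Size.}
There are $O(\log(2d))$ rates and $O(\log(2n))$ lengths. Each repetition has total capacity $2DB_D=O(\mu)$. The values $u_e$ come from a random polynomial of degree $O(\mu)$ over a sufficiently large field of characteristic two. The total size is $\tilde O(\mu)=\tilde O(n/\eps^2)$ bits. With the greedy choice of $S$, every decoding step takes polynomial time.

\paragraph{The samples are small.}
We may assume $\OPT\ge1$. Let $q^*$ be the least power of two with $q^*\OPT\ge4\Lambda$. It is a rate, and $q^*\OPT\le8\Lambda$. Let $\pi$ be uniform on $V$. The definition of $p$ gives, for every $e$, $q$ and $D$,
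\[
p(q,D)\min\{|A_e|,D\}\le q\min\{|A_e|,\tau\}\le q\tau\min\{1,b\,\pi(A_e)\},
\]
where the last step uses $\tau\ge n/b$. For $q\le q^*$, Lemma~\ref{lem:basic}(iii) bounds the sum of the right side over $e$ by $2q\tau\OPT\le\mu$. Hence, for all $q\le q^*$ and all $D$,
\begin{equation}\label{eq:load}
\sum_ep(q,D)\min\{|A_e|,D\}\le\mu,\qquad\qquad\sum_{e:A_e\ne\emptyset}p(q,D_e)\le\mu .
\end{equation}
In particular, $E_q$ and each set $E_{q,D}=\{e:A_e\neq\emptyset,\ u_e\le p(q,D)\}$ have expected size at most $\mu$. By Lemma~\ref{lem:kwise}, the law of any one of these sets is within total variation distance $2^{-11\mu}\le\beta$ of its law under fully independent $u_e$. Each use of independence below concerns a single such set, and so costs an additional $\beta$ in probability.

\paragraph{The samples are listed.}
Fix $q\le q^*$ and $D$. By \eqref{eq:load} and Lemma~\ref{lem:tail} with $z=n$, $\theta=1$ and $t=\mu$,
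\[
\sum_{e\in E_{q,D}}\min\{|A_e|,D\}\le3\mu
\]
except with probability $e^{-\mu/n}+\beta\le2\beta$. Condition on values $u_e$ for which this holds, and let $e\in E_{q,D}$ have $|A_e|\le D$.

In one repetition, sum $\min\{|A_{e'}|,D\}$ over the other elements $e'\in E_{q,D}$ in the bucket of $e$. This sum has expectation at most $3\mu/B_D\le D/2$, so it is below $D$ with probability at least $1/2$. In that case every such $e'$ has $|A_{e'}|<D$, and the table holds at most $2D$ nonzero entries. It is then decoded.

By a union bound, except with probability $\beta$ every such $e$ is recovered in some repetition. A decoded table returns complete rows, so the decoder computes $D_e$ correctly for every row that it sees. It follows that, for every $q\le q^*$, the collected elements are exactly those of $E_q$.

\paragraph{The reserve hits the long rows.}
Let $w_e=\max\{1,D_e/\tau\}$. If $w_e>1/(2\eta)$, then
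\[
|A_e|>\frac{\tau}{4\eta}\ge\frac{2n\ln(d/\beta)}{\eta b}.
\]
When $r=0$ we have $\eta b<1$, and no such element exists. When $r\ge1$ we have $r\ge\eta b/2$, so $R$ misses $A_e$ with probability at most $e^{-r|A_e|/n}\le\beta/d$. Except with probability $\beta$, then, $R$ hits every $A_e$ with $w_e>1/(2\eta)$. Fix such an $R$. Let $A'_e=V$ if $R$ hits $A_e$, and $A'_e=A_e$ otherwise.

\paragraph{The output is correct.}
Fix $q\le q^*$, and treat the $u_e$ as independent. We write the function $\hF$ built from $E_q$ in the form required by Lemma~\ref{lem:sampling}. Consider an element with $A_e\neq\emptyset$.
\begin{itemize}
\item If $p(q,D_e)<1$, it contributes one pair $(A'_e,\ w_e\ind{u_e\le q/w_e})$.
\item If $p(q,D_e)=1$, then $q$ is a positive integer, and it contributes $q$ deterministic pairs $(A'_e,1)$.
\end{itemize}
Condition (a) holds because $w_e\le1+2|A_e|/\tau\le1+b\,\pi(A'_e)$. Condition (b) holds by the choice of $R$. For nonempty $S$ we have $F(S)=q\,f(R\cup S)$, so $F^*\ge(1-\eta)q\OPT$. At $q=q^*$ this is at least $3\Lambda$.

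Take $\alpha=1$ for exhaustive search and $\alpha=1-1/e$ for greedy. By Lemma~\ref{lem:sampling}(ii), the decoder returns at some rate $q\le q^*$. By Lemma~\ref{lem:sampling}(i) at that rate,
\[
f(R\cup S)\ge(\alpha-10\eta)(1-\eta)\OPT\ge(\alpha-\eps)\OPT .
\]
We excluded events of probability $O(\beta)$ for each pair $(q,D)$. Their total probability is at most $\delta$ when $C$ is large enough. \qed

\section{Additional details on IBLTs and hashing}
\label{app:iblt}

\begin{proof}[Proof of Lemma~\ref{lem:iblt}]
Let $y$ be the vector. Use $\lceil\log_2(2L/\gamma)\rceil$ independent arrays. Each has between $2L$ and $4L$ cells and a pairwise independent hash function from coordinates to cells. Take a prime $P>2M$ and a uniform $\zeta\in\mathbb{F}_P$. Each cell stores
\[
(c_0,c_1,c_2)=\Big(\sum_jy_j,\ \sum_jj\,y_j,\ \sum_jy_j\zeta^j\Big)\bmod P,
\]
where the sums run over its coordinates. We also store the global fingerprint $\sum_{j\in[M]}y_j\zeta^j$.

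A cell reports the entry $y_j=c_0$ if $c_0\ne0$, $j=c_1/c_0\in[M]$ and $c_2=c_0\zeta^j$. The decoder returns the vector of reported entries if its fingerprint equals the global one, and ``overflow'' otherwise.

A cell with exactly one nonzero entry reports it correctly. A cell with several reports something with probability at most $M/P$, since $\zeta$ must then be a root of a fixed nonzero polynomial of degree at most $M$. If there are no false reports, the reported vector is the restriction $y'$ of $y$ to the entries that are alone in some cell. This vector does not depend on $\zeta$, so if $y'\ne y$, the fingerprints agree with probability at most $M/P$. A large enough $P=\mathrm{poly}(2ML/\gamma)$ makes these error probabilities sum to at most $\gamma/2$.

If $y$ has at most $L$ nonzero entries, each of them is alone in a given array with probability at least $1/2$. So $y'=y$ except with probability $\gamma/2$.
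\end{proof}

The next lemma is a standard consequence of inclusion--exclusion. It shows that limited independence is enough for a small sample.

\begin{lemma}\label{lem:kwise}
Let $E$ be a random subset of a finite set. Suppose that the events $e\in E$ are $K$-wise independent with probabilities $p_e$, and that $K\ge11\sum_ep_e$. Then the law of $E$ is within total variation distance $2^{-K}$ of its law under full independence.
\end{lemma}

\begin{proof}
Write $p_U=\prod_{e\in U}p_e$ and $\Sigma=\sum_{|U|=K}p_U\le(\sum_ep_e)^K/K!$. Under either law, the Bonferroni inequalities give, for $|T|<K$,
\[
\Big|\Pr(E=T)-\sum_{U\supseteq T,\ |U|<K}(-1)^{|U|-|T|}p_U\Big|\le\sum_{U\supseteq T,\ |U|=K}p_U .
\]
The right sides sum over $T$ to $(2^K-1)\Sigma$. Also $\Pr(|E|\ge K)\le\Sigma$ under either law. So the total variation distance is at most $2^K\Sigma\le(2K/11)^K/K!\le2^{-K}$.
\end{proof}

\section{Proof of the lower bound}
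\label{app:lower}

We prove Theorem~\ref{thm:lower} through one-way communication. Logarithms in this section are to base two. We use the strong data processing inequality for the binary symmetric channel.

\begin{lemma}[\citealp{WZ73,AG76}]\label{lem:sdpi}
Let $X$ be uniform on $\{0,1\}^\ell$. Let $Y$ be obtained by flipping each bit of $X$ independently with probability $(1-\rho)/2$. If $\Pi$ is independent of $Y$ given $X$, then $I(\Pi;Y)\le\rho^2I(\Pi;X)$.
\end{lemma}

\paragraph{The instance.}
Let
\[
g=k-1,\qquad a=\Big\lfloor\frac{n-1}{g}\Big\rfloor\ge16,\qquad\rho=96\eps\le\frac12,\qquad t=\lceil C\rho^{-2}\log n\rceil,
\]
for a large constant $C$. The universe consists of $g$ blocks of $t$ elements each, and $2gt$ further elements.

For each block $j$, Alice holds independent uniformly random subsets $X_{j,1},\dots,X_{j,a}$ of that block. Let $Z$ be uniform in $[a]^g$ and independent of these sets. Obtain $Y_j$ from $X_{j,Z_j}$ by flipping the membership of each element of block $j$ independently with probability $(1-\rho)/2$. Bob holds $Y=(Y_1,\dots,Y_g)$ and forms a single set $B$, the complement of $\bigcup_jY_j$ in the universe. We add empty sets to reach a total of $n$.

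Alice streams her sets and sends the memory state $\Pi$, of $c$ bits. Bob streams $B$ and obtains the solution. By averaging, we may fix the coins of the algorithm so that it succeeds with probability at least $2/3$ on this distribution.

\paragraph{A good solution reveals $Z$.}
Given $Z$, the mean of $|X_{j,i}\cap Y_j|$ is $(1+\rho)t/4$ if $i=Z_j$, and $t/4$ otherwise. For $i'\ne i$, the mean of $|(X_{j,i'}\setminus X_{j,i})\cap Y_j|$ is at most $(1+\rho)t/8$. Each of these at most $n^2$ quantities is a sum of $t$ independent bits. By Hoeffding's inequality, with probability at least $0.95$ all of them are within $\rho t/64$ of their means. Assume this, and assume that the algorithm succeeds. Both hold with probability at least $0.6$.

We have $2gt\le\OPT\le3gt$. Alice's sets cover at most $gt$ elements, so the solution contains $B$ and at most $g$ of her sets. Let $\widehat Z_j$ be the least index chosen in block $j$, or $\bot$ if there is none. Let $\phi$ be the fraction of blocks with $\widehat Z_j=Z_j$.

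Add the chosen sets to $B$ in increasing order of index. A set that comes first in its block and has index $Z_j$ gains at most $(1+\rho)t/4+\rho t/64$. Every other set gains at most $t/4+\rho t/64$. The solution therefore covers at most
\[
|B|+gt\Big(\frac14+\frac{\phi\rho}{4}+\frac{\rho}{64}\Big)
\]
elements. Choosing $B$ and all the sets $X_{j,Z_j}$ covers at least $|B|+gt(1/4+\rho/4-\rho/64)$. If $\phi<3/4$, the difference exceeds $gt\rho/32=3\eps gt\ge\eps\OPT$, a contradiction. So $\phi\ge3/4$ with probability at least $0.6$.

If $\widehat Z$ were independent of $Z$, the event $\phi\ge3/4$ would have probability at most $2^ga^{-3g/4}\le a^{-g/2}$. The vector $\widehat Z$ is a function of $(\Pi,Y)$, so data processing for relative entropy gives
\begin{equation}\label{eq:infolow}
I(Z;\Pi,Y)\ge0.6\cdot\frac g2\log a-1\ge\frac{g\log a}{20},
\end{equation}
where we used $g\log a\ge4$.

\paragraph{A short message does not reveal $Z$.}
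The vector $Z$ is independent of $\Pi$, and it is also independent of $Y$. Hence
\[
I(Z;\Pi,Y)=I(Z;Y\mid\Pi)\le I(Z,\Pi;Y)=I(\Pi;Y\mid Z).
\]
For $z\in[a]^g$ write $X_z=(X_{j,z_j})_{j\in[g]}$. Lemma~\ref{lem:sdpi} gives $I(\Pi;Y\mid Z=z)\le\rho^2I(\Pi;X_z)$.

Let $z+s$ denote $z$ with $s$ added to every coordinate modulo $a$. The tuples $X_{z+s}$ for $s=0,\dots,a-1$ are independent, so $\sum_sI(\Pi;X_{z+s})\le c$. Averaging over $z$ gives
\[
I(Z;\Pi,Y)\le\rho^2c/a .
\]
Comparing with \eqref{eq:infolow}, we get $c\ge ga\log a/(20\rho^2)$. Since $ga\ge(n-1)/2$ and $a\ge\lfloor n/k\rfloor$, this is $\Omega(n\eps^{-2}\log(n/k))$. \qed

\section{A tail bound}

\begin{lemma}\label{lem:tail}
Let $Q$ be a sum of independent random variables $Q_i\in[0,z]$. Let $\theta\in(0,1]$ and $t\ge0$. Each of the events
\[
Q>(1+\theta)\EE Q+t\qquad\text{and}\qquad Q<(1-\theta)\EE Q-t
\]
has probability at most $e^{-\theta t/z}$.
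\end{lemma}

\begin{proof}
Let $\lambda=\pm\theta/z$. We have $e^y\le1+y+y^2$ for $|y|\le1$, and $Q_i^2\le zQ_i$. Therefore $\EE e^{\lambda Q}\le\exp\big((\lambda+|\lambda|\theta)\,\EE Q\big)$. Markov's inequality gives the first bound for $\lambda>0$ and the second for $\lambda<0$.
\end{proof}

\end{document}
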